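\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\one}{\mathbf{1}}

\title[Phase diagram of the hierarchical VRJP]{Phase diagram of the VRJP and sharp fractional-moment decay for the $H^{2|2}$ field on the hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the phase diagram of the vertex-reinforced jump process on the dyadic hierarchical lattice, for arbitrary positive summable weights depending on the hierarchical distance. The process is recurrent if and only if the underlying random walk is, and positive recurrent if and only if $\sum_j\sqrt{W_{1,j}}<\infty$. At the critical spectral dimension $d=2$ it is therefore null recurrent for every value of the conductance parameter $\Wb$. In that dimension we also prove that the fractional moments of the effective $H^{2|2}$ field decay geometrically across scales for every $\Wb$. We obtain matching upper and lower bounds, whose rate is the principal eigenvalue of an explicit operator in one variable, and we find the asymptotics of this rate for weak and strong reinforcement. The proofs describe the field as a multiplicative cascade driven by a one-dimensional Markov chain.
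\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Divide $\X=\{1,2,\dots\}$ into the dyadic blocks $\{2^k(m-1)+1,\dots,2^km\}$, $m\ge1$, of order $k\geq 0$, and write $d_\X(i,j)$ for the least order of a block that contains $i$ and $j$. The hierarchical lattice is the complete graph on $\X$ with weights
\[
W_{i,j}=w_{d_\X(i,j)},\qquad w_k>0,\qquad \sum_{k\ge1}2^kw_k<\infty .
\]
The standard weights are $w_k=\Wb(2\rho)^{-k}$, with $\Wb>0$ and $\rho>1$. Their spectral dimension is $d=2\log2/\log\rho$.

This paper concerns the vertex-reinforced jump process (VRJP) on this graph and its random environment, the effective $H^{2|2}$ field $u$. For the standard weights, Wang and Zeng \cite{WZ} proved that the VRJP is recurrent if $d<2$, transient if $d>2$, and recurrent if $d=2$ and $\Wb$ is small. In the recurrent cases they showed that $\E(e^{su})$, $0<s<\frac12$, decays geometrically in the scale. They left open both recurrence and decay at $d=2$ for larger $\Wb$, that is, for weaker reinforcement. Recurrence in this regime was later conjectured by Huang, Wang and Zeng \cite{HWZ}. We settle both questions, as part of the following picture.

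\medskip
\noindent{\bf Theorem (Informal).} For arbitrary hierarchical weights, the VRJP is recurrent exactly when the random walk with conductances $W$ is recurrent. It is positive recurrent exactly when $\sum_j\sqrt{W_{1,j}}<\infty$. For the standard weights and every $\Wb>0$, it is positive recurrent if $d<2$, null recurrent if $d=2$, and transient if $d>2$. At $d=2$, for every $\Wb>0$ and every real $s$, the field pinned at $j$ satisfies
\[
C^{-1}\lambda(s)^{2d_\X(i,j)}\le\E\bigl(e^{su_i^{[j]}}\bigr)\le C\lambda(s)^{2d_\X(i,j)},
\]
where $\lambda(s)=\lambda(1-s)$ is the principal eigenvalue of an explicit operator, and $\lambda(s)<1$ for $0<s<1$. See Theorems~\ref{thm-phase}, \ref{thm-general} and~\ref{thm-critical} for the precise statements.
\medskip

The VRJP jumps along an edge at a rate equal to the weight of the edge times the local time at the target. Sabot and Tarr\`es \cite{ST} showed that it is, after a time change, a mixture of reversible Markov processes, and that the mixing measure is the $H^{2|2}$ measure of \cite{DSZ}. The field $e^u$ is also a ratio of Green's functions of a random Schr\"odinger operator \cite{STZ,SZ}.

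On $\mathbb Z^2$, Wang and Zeng \cite{WZ2} recently proved exponential decay of fractional moments for all constant weights. The critical hierarchical lattice behaves differently, since no amount of reinforcement makes the process positive recurrent. Its behavior is closer to the line of multifractal critical points predicted for power-law band matrices and ultrametric random matrices \cite{ME,FOR}. Our two expansions of $\lambda(s)$ depend on $s$ in the same way as the exponents predicted in \cite{ME}.

On the hierarchical lattice, Disertori, Merkl and Rolles found an exact coarse-graining identity \cite{DMR1}. They proved uniform bounds on the field when $w_k$ is at least of order $4^{-k}k^\alpha$ with $\alpha>1$ \cite{DMR2}. Huang, Wang and Zeng \cite{HWZ} inverted the coarse-graining and used this to construct a limiting random measure at $d=2$. They showed that this measure is singular if the VRJP is recurrent, so Theorem~\ref{thm-phase} makes it singular for every $\Wb$. We also point out the theorem of Poudevigne-Auboiron \cite{P} that the VRJP on a recurrent network is recurrent. Its setting is that of locally finite graphs, but it rests on a finite-volume comparison, which offers another route to the bare recurrence statement. We do not use it. The main new points here are the criterion for positive recurrence, the transience criterion for arbitrary weights, and the decay estimates.

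Our starting point is the fine-graining idea of \cite{HWZ}. When a block is cut in two, the mass of $e^u$ is shared between the halves according to one Gaussian variable and one parameter attached to the block. Along a branch of the dyadic tree these parameters form a Markov chain with explicit marginals, and $e^{u_i}$ is a product along the branch leading to $i$. This product replaces the path expansion of \cite{WZ}. It is an identity, so no smallness of $\Wb$ is needed.

Section~\ref{sec-def} gives the definitions and the results. Section~\ref{sec-phase} derives the phase diagram from the properties of the field. These properties, including the fractional-moment estimates, are proved in Section~\ref{sec-fmm}.

\section{Definition of the model and results}\label{sec-def}

Set $W_{i,i}=0$. Two sequences describe the weights at the level of blocks:
\[
K_k=4^{k-1}w_k\quad(k\ge1),\qquad a_k=\sum_{l>k}2^{k+1-l}K_l\quad(k\ge0).
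\]
For a block of order $k$, the total weight between its two halves is $K_k$, and the total weight between the block and its complement is $a_k$. We have
\begin{equation}\label{eq-aK}
a_{k-1}=K_k+\tfrac12a_k,\qquad
\sum_{j}\sqrt{W_{1,j}}=\sum_{k\ge1}\sqrt{K_k}\le\sum_{k\ge0}\sqrt{a_k}\le4\sum_{k\ge1}\sqrt{K_k}.
\end{equation}
For the standard weights, $a_k=\frac{\Wb}{2(\rho-1)}(2/\rho)^k$. At $d=2$ we have $\rho=2$, $K_k=\Wb/4$ and $a_k=\Wb/2$.

The VRJP $(Y_t)$ jumps from $i$ to $j$ at time $t$ with rate $W_{i,j}\bigl(1+\int_0^t\one_{Y_r=j}\,dr\bigr)$. The total rate is at most $a_0+t\max_kw_k$, so there is no explosion. We call the VRJP \emph{transient} if almost surely it visits every vertex finitely often, and \emph{recurrent} if almost surely it visits every vertex infinitely often. A recurrent VRJP is \emph{positive recurrent} if almost surely its jump chain visits every vertex with positive limiting frequency, and \emph{null recurrent} if almost surely all these frequencies are zero.

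Throughout, $Z$ denotes a standard Gaussian variable.

\subsection{Finite box approximations}

We rely on the following known facts about finite graphs; see \cite[Theorem~2]{ST} and \cite[Theorems~1 and~3]{STZ}. Formula \eqref{eq-laplace} is the normalization of the family of densities in \cite[Theorem~1]{STZ}.

\begin{lemma}\label{lem-known}
Let $V$ be a finite set with symmetric weights $W_{i,j}>0$ for $i\ne j$, and $W_{i,i}=0$. There is a random vector $(\beta_i)_{i\in V}$ such that $H=\operatorname{diag}(2\beta)-W$ is positive definite, $G=H^{-1}$ has positive entries, and the following hold.
\begin{enumerate}
\item For every $y\in(0,\infty)^V$,
\begin{equation}\label{eq-laplace}
\E\Bigl(e^{-\sum_i(y_i^2-1)\beta_i}\Bigr)=e^{-\sum_{\{i,j\}}W_{i,j}(y_iy_j-1)}\prod_iy_i^{-1}.
\end{equation}
\item For $o\in V$, the field pinned at $o$, defined by $e^{u_i^{[o]}}=G(o,i)/G(o,o)$, is independent of $G(o,o)$, and $G(o,o)$ has the law of $Z^{-2}$. The density of $(u^{[o]}_i)_{i\ne o}$ is
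\begin{equation}\label{eq-density}
(2\pi)^{-\frac{|V|-1}{2}}\,e^{-\sum_{\{i,j\}}W_{i,j}(\cosh(u_i-u_j)-1)}\,e^{-\sum_iu_i}\Bigl(\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}W_{i,j}e^{u_i+u_j}\Bigr)^{1/2},
\end{equation}
where $u_o=0$ and $\mathcal T$ runs over spanning trees.
\item The jump chain of the VRJP started at $o$ is a mixture of the random walks with conductances $W_{i,j}e^{u^{[o]}_i+u^{[o]}_j}$.
\end{enumerate}
\end{lemma}

We record three standard consequences. Write $\psi=e^{u^{[o]}}$ and $X_i=\psi_i^{-1}\sum_jW_{i,j}\psi_j$. First, $HG=I$ gives
\begin{equation}\label{eq-beta}
2\beta_i=X_i+\one_{i=o}\,G(o,o)^{-1}.
\end{equation}
Second, adding a constant $c$ to all the $u_i$ multiplies \eqref{eq-density} by $e^{-c}$. This gives the rerooting identity
\begin{equation}\label{eq-reroot}
\E\bigl(F(e^{u^{[j]}})\bigr)=\E\bigl(\psi_j\,F(\psi/\psi_j)\bigr),\qquad F\ge0,
\end{equation}
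and in particular $\E(\psi_j)=1$. Third, $\log G(i,j)$ equals both $u_j^{[i]}+\log G(i,i)$ and $u_i^{[j]}+\log G(j,j)$. Each is a sum of two independent terms, and the characteristic function of $\log Z^2$ has no zeros because $\Gamma$ has none. Together with \eqref{eq-reroot}, this gives
\begin{equation}\label{eq-sym}
u_i^{[j]}\overset{\rm law}{=}u_j^{[i]},\qquad
\E\bigl(e^{su_i^{[j]}}\bigr)=\E\bigl(e^{(1-s)u_i^{[j]}}\bigr)\quad(s\in\R).
\end{equation}

For $n\ge0$ let $\Lambda_n=\{1,\dots,2^n\}$. The wired box is $\tL_n=\Lambda_n\cup\{\delta_n\}$, with boundary weights $W_{i,\delta_n}=\eta_n:=2^{-n}a_n$. As in \cite{WZ}, $u^{(n)}$ is the field on $\tL_n$ pinned at $\delta_n$, and $u^{[j]}$ is the field on $\tL_n$ pinned at $j$. Weight-preserving permutations act transitively on $\Lambda_n$ and on $\X$. Hence the law of $u^{(n)}_i$ does not depend on $i\in\Lambda_n$, and we may start the VRJP at $1$.

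\subsection{Results and strategy of proof}

\begin{theorem}\label{thm-phase}
For arbitrary hierarchical weights, the VRJP on $\X$ is
\begin{enumerate}
\item transient if $\sum_k1/a_k<\infty$;
\item null recurrent if $\sum_k1/a_k=\infty$ and $\sum_k\sqrt{a_k}=\infty$;
\item positive recurrent if $\sum_k\sqrt{a_k}<\infty$.
\end{enumerate}
For the standard weights, these cases are $d>2$, $d=2$ and $d<2$, whatever the value of $\Wb$.
\end{theorem}

\begin{remark}
By \eqref{eq-aK}, case (3) is $\sum_j\sqrt{W_{1,j}}<\infty$. Case (1) is transience of the random walk with conductances $W$. Indeed, the Dirichlet Laplacian on $\Lambda_n$ has eigenvalue $2^{-n}a_n$ on constants and $2^{-k}(a_k+4K_k)$ on the Haar function of a block of order $k$. The resistance between $1$ and $\delta_n$ is therefore $a_n^{-1}+\sum_{k=1}^n(a_k+4K_k)^{-1}$, and $2a_{k-1}\le a_k+4K_k\le4a_{k-1}$.

As an example, take the modified critical weights $w_k=\Wb4^{-k}k^\alpha$. The VRJP is transient for $\alpha>1$, null recurrent for $-2\le\alpha\le1$, and positive recurrent for $\alpha<-2$.
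\end{remark}

The size of the field is governed by the explicit quantity $L_n=\ell(a_n)+\sum_{k=1}^n\kappa_k$, where
\[
\ell(a)=\int_1^\infty\frac{e^{-a(y-1)}}{y+1}\,dy,\qquad
\kappa_k=\int_1^\infty\frac{e^{-a_k(y-1)-2K_k(y^2-1)}}{y(y+1)}\,dy.
\]
We have
\begin{equation}\label{eq-kappa}
\ell(a)\le\log\Bigl(1+\frac1{2a}\Bigr),\qquad \frac1{36(1+a_{k-1})}\le\kappa_k\le\frac1{1+a_{k-1}}.
\end{equation}
The first bound is Jensen's inequality applied to $\ell(a)=\int_0^\infty\log(1+\frac x{2a})e^{-x}dx$. For the others, note that $a_k(y-1)+2K_k(y^2-1)$ is at least $2a_{k-1}(y-1)$, and is at most $6a_{k-1}(y-1)$ when $y\le2$. Thus $\frac16(1+6a_{k-1})^{-1}\le\kappa_k\le\min(\log2,\frac1{4a_{k-1}})$.

\begin{theorem}\label{thm-general}
There is a universal constant $c>0$ with the following property. For arbitrary hierarchical weights, $n\ge0$, $i\in\Lambda_n$, $0<s<1$ and $\sigma=\min(s,1-s)$,
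\begin{equation}\label{eq-general}
\E\bigl(u_i^{(n)}\bigr)=-L_n,\qquad e^{-\sigma L_n}\le\E\bigl(e^{su_i^{(n)}}\bigr)\le e^{-c\sigma L_n}.
\end{equation}
Moreover, if $j\in\Lambda_n$ and $m=d_\X(i,j)\ge1$, then $\E(e^{su_i^{[j]}})\le e^{-c\sigma L_{m-1}}$.
\end{theorem}

At $d=2$ all the $\kappa_k$ are equal to
\[
\kappa(\Wb)=\int_1^\infty\frac{e^{-\Wb(y-1)(y+2)/2}}{y(y+1)}\,dy\in(0,\log2),
\]
so the decay is geometric for every $\Wb$. To describe its exact rate, define for $s\in\R$ and functions $f$ on $I=[\Wb,\infty)$
\begin{equation}\label{eq-T}
T_sf(A)=\E\bigl((1+t)^sf(A')\bigr),\qquad t=\frac Z{\sqrt{A+Z^2}},\qquad A'=\frac A{2(1+t)}+\frac34\Wb .
\end{equation}

\begin{theorem}\label{thm-critical}
Take the standard weights with $d=2$. Let $\Wb>0$ and $s\in\R$. There is a unique $\lambda(s)>0$ for which $T_sh=\lambda(s)h$ has a positive continuous solution of at most polynomial growth. It has the following properties.
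\begin{enumerate}
\item There is $C=C(\Wb,s)$ such that for all $n$ and all $i,j\in\Lambda_n$,
\[
C^{-1}\lambda(s)^n\le\E\bigl(e^{su_i^{(n)}}\bigr)\le C\lambda(s)^n,\qquad
C^{-1}\lambda(s)^{2d_\X(i,j)}\le\E\bigl(e^{su_i^{[j]}}\bigr)\le C\lambda(s)^{2d_\X(i,j)}.
\]
\item $\lambda(s)=\lambda(1-s)$. For $0<s<1$, with $c$ and $\sigma$ as in Theorem~\ref{thm-general},
\[
2^{-\sigma}<e^{-\sigma\kappa(\Wb)}\le\lambda(s)\le e^{-c\sigma\kappa(\Wb)}<1.
\]
\item For fixed $s$, as $\Wb\to\infty$,
\[
\lambda(s)=1-\frac{s(1-s)}{3\Wb}+O\bigl(\Wb^{-3/2}\bigr).
\]
\item For fixed $s<\frac12$, as $\Wb\to0$,
\[
\lambda(s)=2^{-s}\Bigl(1+\frac{s\,\Gamma(\frac12-s)}{\sqrt2\,\Gamma(1-s)}\,\Wb^{1/2}+o\bigl(\Wb^{1/2}\bigr)\Bigr).
\]
\end{enumerate}
\end{theorem}

For comparison, the upper bound of \cite{WZ} on the one-point rate is $2^{-s}(1+O(\Wb^s))$, for small $\Wb$ and $0<s<\frac12$. For $d<2$ and these values of $s$, it is shown there that the exact rate is that of a single edge. By (2), this never happens at $d=2$. The symmetry in (2) extends (4) to $s>\frac12$; we do not compute the correction term at $s=\frac12$. For $s<\frac12$, our estimates on $u_i^{[j]}$ transfer to the Green's function through $\E(G(i,j)^s)=\E(|Z|^{-2s})\E(e^{su_i^{[j]}})$.

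All three theorems rest on one description of the field. Fix $o\in\tL_n$ and let $\psi=e^{u^{[o]}}$. For a dyadic block $B\subset\Lambda_n$, set
\[
\psi_B=\frac1{|B|}\sum_{i\in B}\psi_i,\qquad
X_B=\frac1{\psi_B}\sum_{i\in B}\sum_{j\in\tL_n\setminus B}W_{i,j}\psi_j .
\]
Let $\F_B$ be the $\sigma$-field generated by $\psi_B$ and $(\psi_j)_{j\notin B}$. If $B$ has order $k\ge1$, with left half $B^+$ and right half $B^-$, define $A_B$, $t_B\in(-1,1)$ and $Z_B$ by
\begin{equation}\label{eq-cascade1}
A_B=X_B+4K_k,\qquad\psi_{B^\pm}=(1\pm t_B)\psi_B,\qquad t_B=\frac{Z_B}{\sqrt{A_B+Z_B^2}}.
\end{equation}
Since $X_{B^\pm}\psi_{B^\pm}=\frac12X_B\psi_B+K_k\psi_{B^\mp}$, we have
\begin{equation}\label{eq-cascade2}
X_{B^\pm}=\frac{A_B}{2(1\pm t_B)}-K_k .
\end{equation}
Inside a block $D$, the ratios $\psi_i/\psi_D$ are thus explicit functions of $X_D$ and $(Z_B)_{B\subset D}$.

\begin{proposition}\label{prop-cascade}
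Let $D\subset\Lambda_n$ be a dyadic block of order $k$ with $o\notin D$.
\begin{enumerate}
\item The variables $Z_B$, for dyadic $B\subset D$ with $|B|\ge2$, are independent standard Gaussians, and they are independent of $\F_D$.
\item For $y>0$,
\[
\E\bigl(e^{-(y^2-1)X_D/2}\bigr)=y^{-1}e^{-a_k(y-1)},\qquad
\E\bigl(\psi_D\,e^{-(y^2-1)X_D/2}\bigr)=e^{-a_k(y-1)}.
\]
\item Let $D_1,\dots,D_r\subset\Lambda_n\setminus\{o\}$ be disjoint dyadic blocks of orders $k_1,\dots,k_r$, and let $\theta_l\in[0,\frac14]$. Then
\[
\E\bigl(e^{\sum_l\theta_lX_{D_l}}\bigr)\le e^{2\sum_l\theta_l(1+a_{k_l})}.
\]
\end{enumerate}
\end{proposition}

When $o=\delta_n$ and $B=\Lambda_k$, we write $A_k,t_k,\F_k$ for $A_B,t_B,\F_B$. The $\sigma$-fields $\F_k$ decrease with $k$, the variable $A_k$ is $\F_k$-measurable, $t_k$ is $\F_{k-1}$-measurable, and
\begin{equation}\label{eq-product}
e^{u_1^{(n)}}=\psi_{\Lambda_n}\prod_{k=1}^n(1+t_k).
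\end{equation}

\section{The three phases of the VRJP, proof of Theorem \ref{thm-phase}}\label{sec-phase}

In this section we assume Theorem~\ref{thm-general} and Proposition~\ref{prop-cascade}.

\subsection{The environment in infinite volume}

For locally finite graphs the mixing field was constructed in \cite{SZ}. On $\X$ there is a direct construction.

\begin{lemma}\label{lem-infinite}
There is a positive random field $(\Psi_i)_{i\in\X}$ with the following properties.
\begin{enumerate}
\item Put $\Psi_{\delta_n}=\eta_n^{-1}\sum_{j\notin\Lambda_n}W_{1,j}\Psi_j$. Then $(\Psi_i)_{i\in\tL_n}$ has the law of $e^{u^{[1]}}$ on $\tL_n$.
\item The jump chain of the VRJP on $\X$ started at $1$ is a mixture of the random walks with conductances $C_{i,j}=W_{i,j}\Psi_i\Psi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\le n$. For a positive function $\psi$ on $\tL_n$, let $r_m\psi$ be the function on $\tL_m$ that agrees with $\psi$ on $\Lambda_m$ and whose value at $\delta_m$ is
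\[
\eta_m^{-1}\sum_{j\in\tL_n\setminus\Lambda_m}W_{1,j}\psi_j=\frac{X_{\Lambda_m}\psi_{\Lambda_m}}{a_m}.
\]
Take $\psi=e^{u^{(n)}}$ and $\phi=r_m\psi/\psi_{\Lambda_m}$. By \eqref{eq-reroot},
\[
\E\bigl(F(r_me^{u^{[1]}})\bigr)=\E\bigl(\psi_{\Lambda_m}\,\phi_1F(\phi/\phi_1)\bigr).
\]
The vector $\phi$ is a function of $X_{\Lambda_m}$ and $(Z_B)_{B\subset\Lambda_m}$, and this function does not depend on $n$. By Proposition~\ref{prop-cascade}(1) and (2), neither does the joint law of these variables under the measure weighted by $\psi_{\Lambda_m}$. So $r_m$ maps the law of $e^{u^{[1]}}$ on $\tL_n$ to its law on $\tL_m$.

Kolmogorov's theorem now gives variables $(\Psi_i)_{i\in\X}$ and $(\Psi_{\delta_n})_n$ with the required law on each $\tL_n$, and with
\[
\eta_m\Psi_{\delta_m}=\sum_{j\in\Lambda_n\setminus\Lambda_m}W_{1,j}\Psi_j+\eta_n\Psi_{\delta_n}.
\]
The last term decreases in $n$ and has mean $\eta_n\to0$. It therefore tends to $0$ almost surely, which proves (1).

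In particular $\pi_i:=\sum_jC_{i,j}$ is finite, and contracting $\X\setminus\Lambda_n$ to a point turns $C$ into the network of Lemma~\ref{lem-known}(3) on $\tL_n$. Until they leave $\Lambda_n$, the VRJPs on $\X$ and on $\tL_n$ have the same rates. Every finite path lies in some $\Lambda_n$, so (2) follows from Lemma~\ref{lem-known}(3).
\end{proof}

It remains to find the almost sure type of the irreducible Markov chain with conductances $C$.

\subsection{Recurrence and transience}

Let $R_n$ be the effective resistance between $1$ and $\X\setminus\Lambda_n$ in the network $C$. The chain leaves $\Lambda_n$ before returning to $1$ with probability $1/(\pi_1R_n)$; see \cite[Chapter~2]{LP}. So $R_n$ is nondecreasing, and the chain is recurrent if and only if $R_n\to\infty$.

To study the law of $R_n$, realize the field on $\tL_n$ as $\Psi=G(1,\cdot)/G(1,1)$. Let $\Delta$ be the nonnegative Laplacian of the contracted network. By \eqref{eq-beta},
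\[
N:=\operatorname{diag}(\Psi)\,H\operatorname{diag}(\Psi)=\Delta+G(1,1)^{-1}e_1e_1^{\mathsf T}.
\]
Let $v$ solve $\Delta v=e_{\delta_n}-e_1$ with $v(1)=0$, so that $v(\delta_n)=R_n$. Then $N(v+G(1,1)\one)=e_{\delta_n}$. Reading off $N^{-1}(\delta_n,\delta_n)$ gives
\begin{equation}\label{eq-resistance}
R_n=\Psi_{\delta_n}^{-2}\,G(\delta_n,\delta_n)-G(1,1).
\end{equation}
Both diagonal entries of $G$ have the law of $Z^{-2}$, for every $n$. By \eqref{eq-sym}, $\log\Psi_{\delta_n}$ has the law of $u_1^{(n)}$.

If $\sum_k1/a_k=\infty$, then $L_n\to\infty$ by \eqref{eq-kappa}, and $\Psi_{\delta_n}\to0$ in probability by \eqref{eq-general}. Hence $R_n\to\infty$ in probability by \eqref{eq-resistance}, and almost surely by monotonicity. The VRJP is recurrent.

If $\sum_k1/a_k<\infty$, then $L_n$ is bounded by \eqref{eq-kappa}. Since $|u|\le2e^u-u$, we have $\E|u_1^{(n)}|\le2+L_n$. By \eqref{eq-resistance} the sequence $(R_n)$ is tight, so its limit is almost surely finite. The VRJP is transient.

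\subsection{Positive and null recurrence}

The chain is positive recurrent if and only if $\sum_i\pi_i<\infty$. We first study $M_n=\sum_{i\in\Lambda_n}\Psi_i$. The function $\gamma(A)=\E\bigl(A/(A+Z^2)\bigr)$ is increasing and satisfies
\begin{equation}\label{eq-gamma}
\tfrac12\Pb(Z^2\le A)\le\gamma(A)\le2\sqrt A.
\end{equation}

Let $\psi=e^{u^{(n)}}$, and let $\Q_n$ be the probability measure with density $\psi_1$. By \eqref{eq-reroot}, the vector $(M_{k-1}/M_k)_{1\le k\le n}$ has the law of $(p_k)_{1\le k\le n}$ under $\Q_n$, where $p_k=(1+t_k)/2$. By Proposition~\ref{prop-cascade}(1), $\E(\psi_1\mid\F_k)=\psi_{\Lambda_k}$. Passing to $\Q_n$ therefore weights the conditional law of $t_k$ given $\F_k$ by $1+t_k$, and
\begin{equation}\label{eq-pk}
\E_{\Q_n}(1-p_k\mid\F_k)=\tfrac12\E(1-t_k^2\mid\F_k)=\tfrac12\gamma(A_k).
\end{equation}

Suppose that $\sum_k\sqrt{a_k}<\infty$. Proposition~\ref{prop-cascade}(2) gives $\E_{\Q_n}(A_k)=a_k+4K_k\le4a_{k-1}$. By \eqref{eq-gamma}, \eqref{eq-pk} and Jensen's inequality,
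\[
\E(1-M_{k-1}/M_k)\le2\sqrt{a_{k-1}}.
\]
So $\sum_k(1-M_{k-1}/M_k)<\infty$ almost surely, and $M_\infty=\lim M_n$ is finite. Then $\sum_i\pi_i\le M_\infty^2\max_kw_k<\infty$, which proves (3).

Suppose now that $\sum_k\sqrt{a_k}=\infty$. By \eqref{eq-aK} and \eqref{eq-gamma}, $\sum_k\gamma(4K_k)=\infty$. We apply \eqref{eq-pk} successively for $k=1,\dots,n$ and use $A_k\ge4K_k$. This gives
\[
\E(1/M_n)=\E_{\Q_n}(p_1\cdots p_n)\le\prod_{k=1}^n\bigl(1-\tfrac12\gamma(4K_k)\bigr)\longrightarrow0.
\]
Hence $M_n\to\infty$ almost surely.

A mass-transport argument passes from $\sum_i\Psi_i$ to $\sum_i\pi_i$. For $\varepsilon>0$ and $i\in\Lambda_n$, consider the event
\[
E_i=\Bigl\{X_i\psi_i^2\ge\varepsilon\sum_{j\in\Lambda_n}X_j\psi_j^2\ \text{ and }\ \psi_i\le\varepsilon^2\sum_{j\in\Lambda_n}\psi_j\Bigr\}.
\]
At most $1/\varepsilon$ of these events can occur together. By the symmetry between the vertices of $\Lambda_n$,
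\[
\Q_n(E_1)=2^{-n}\,\E\Bigl(\sum_{i\in\Lambda_n}\psi_i\one_{E_i}\Bigr)\le2^{-n}\varepsilon\,\E\Bigl(\sum_{j\in\Lambda_n}\psi_j\Bigr)=\varepsilon .
\]
The event $E_1$ is unchanged when $\psi$ is multiplied by a constant, and for the field $\Psi$ we have $X_i\Psi_i^2=\pi_i$. So \eqref{eq-reroot} yields
\[
\Pb\Bigl(\pi_1\ge\varepsilon\sum_{j\in\X}\pi_j\Bigr)\le\varepsilon+\Pb(M_n<\varepsilon^{-2}).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$, we get $\sum_j\pi_j=\infty$ almost surely. If also $\sum_k1/a_k=\infty$, the chain is almost surely null recurrent. This completes the proof of Theorem~\ref{thm-phase}.\qed

\section{Fractional moment estimates}\label{sec-fmm}

\subsection{Splitting a block}

The first assertion of the next lemma is the coarse-graining identity of \cite{DMR1}. The second is a form of the fine-graining of \cite{HWZ}, which is stated there for the potential $\beta$. We prove both in the variables that we need.

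\begin{lemma}\label{lem-split}
In the setting of Lemma~\ref{lem-known}, let $i_+,i_-\ne o$ be distinct vertices with $W_{i_+,j}=W_{i_-,j}$ for all other vertices $j$. Put $K=W_{i_+,i_-}$. Let $V'$ be obtained by merging them into a vertex $b$, with $W_{b,j}=2W_{i_+,j}$. For $\psi=e^{u^{[o]}}$, define $\psi_b$ and $t$ by $\psi_{i_\pm}=(1\pm t)\psi_b$, and set
\[
X_b=\psi_b^{-1}\sum_{j\in V'\setminus\{b\}}W_{b,j}\psi_j,\qquad A=X_b+4K.
\]
Then $(\log\psi_j)_{j\in V'}$ has the law of the field on $V'$ pinned at $o$. Moreover, $t\sqrt{A/(1-t^2)}$ is a standard Gaussian variable independent of it.
\end{lemma}

\begin{proof}
By the matrix-tree theorem, the density \eqref{eq-density} equals
\[
(2\pi)^{-\frac{|V|-1}2}e^{-\mathcal E}\sqrt{\det\widehat H},\qquad\mathcal E=\frac12\sum_{i\in V}X_i-\sum_{\{i,j\}}W_{i,j},
\]
where $\widehat H$ is $\operatorname{diag}(X)-W$ restricted to $V\setminus\{o\}$. Let $\mathcal E'$ and $\widehat H'$ be the same objects on $V'$. Merging does not change $X_j$ for $j\ne i_\pm$. As in \eqref{eq-cascade2}, $h_\pm:=X_{i_\pm}+K=A/(2(1\pm t))$. Therefore
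\[
\mathcal E-\mathcal E'=\tfrac12(X_{i_+}+X_{i_-}-X_b)-K=\frac{At^2}{2(1-t^2)}.
\]
The block of $\widehat H$ on $\{i_+,i_-\}$ is $J=\operatorname{diag}(h_+,h_-)-K\one\one^{\mathsf T}$. Since $h_+^{-1}+h_-^{-1}=4/A$,
\[
\det J=\frac{AX_b}{4(1-t^2)},\qquad\one^{\mathsf T}J^{-1}\one=\frac4{X_b}.
\]
The second identity shows that the Schur complement of $J$ in $\widehat H$ equals the Schur complement of $X_b$ in $\widehat H'$. Hence $\det\widehat H=\frac A{4(1-t^2)}\det\widehat H'$. Finally, $du_{i_+}du_{i_-}=\frac2{1-t^2}\,du_b\,dt$. The law on $V$ is thus the law on $V'$ multiplied by
\begin{equation}\label{eq-tlaw}
\sqrt{\frac A{2\pi}}\,(1-t^2)^{-3/2}\exp\Bigl(-\frac{At^2}{2(1-t^2)}\Bigr)dt.
\end{equation}
The substitution $z=t\sqrt{A/(1-t^2)}$ turns \eqref{eq-tlaw} into the standard Gaussian law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cascade}]
Consider a partition of $\Lambda_n$ into dyadic blocks. Form the graph whose vertices are these blocks and $\delta_n$, with summed weights. The variable $X$ at a vertex $B$ of this graph is $X_B$. If the two halves of a block not containing $o$ are vertices, they satisfy the hypothesis of Lemma~\ref{lem-split}.

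Starting from singletons, merge such pairs inside $D$ until $D$ is one vertex. Each $Z_B$ is standard Gaussian and independent of the field that remains after $B$ is formed. The later $Z$'s and the generators of $\F_D$ are functions of that field. This proves (1).

In the final graph, the total weight at $D$ is $a_k$, and $X_D=2\beta_D$ by \eqref{eq-beta}. So \eqref{eq-laplace} gives the first formula in (2). By \eqref{eq-reroot}, weighting by $\psi_D$ amounts to pinning at $D$. For that pinning, $2\beta_D$ is the sum of $X_D$ and an independent copy of $Z^2$. Dividing by $\E(e^{-(y^2-1)Z^2/2})=1/y$ gives the second formula.

For (3), merge each $D_l$ into a vertex. Apply \eqref{eq-laplace} with $y=\sqrt{1-2\theta_l}$ at $D_l$ and $y=1$ elsewhere. The bound follows from $1-yy'\le(1-y)+(1-y')$, together with $1-y\le2\theta_l$ and $1/y\le e^{2\theta_l}$ at $D_l$.
\end{proof}

\subsection{Estimate for arbitrary weights}

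\begin{proof}[Proof of Theorem \ref{thm-general}]
Take $i=1$ and $\psi=e^{u^{(n)}}$, and write $a=a_n$. By Lemma~\ref{lem-split}, $U=\log\psi_{\Lambda_n}$ has the two-vertex density
\begin{equation}\label{eq-root}
\sqrt{a/2\pi}\;e^{-u/2-a(\cosh u-1)},
\end{equation}
and $X_{\Lambda_n}=ae^{-U}$.

\emph{The mean.} Let $A>0$ be independent of $Z$. Frullani's integral gives $\log(1+Z^2/A)=\int_0^\infty e^{-\theta A/2}(1-e^{-\theta Z^2/2})\,d\theta/\theta$. With $\theta=y^2-1$, we obtain
\begin{equation}\label{eq-frullani}
\tfrac12\E\log(1+Z^2/A)=\int_1^\infty\E\bigl(e^{-(y^2-1)A/2}\bigr)\frac{dy}{y+1}.
\end{equation}
The variable $t_k$ is symmetric, so Proposition~\ref{prop-cascade} and \eqref{eq-frullani} give
\[
\E\log(1+t_k)=\tfrac12\E\log(1-t_k^2)=-\tfrac12\E\log(1+Z^2/A_k)=-\kappa_k .
\]
Let $X^*$ have the law of $X_{\Lambda_n}$ weighted by $e^U$, and be independent of $Z$. By Proposition~\ref{prop-cascade}(2), $X_{\Lambda_n}$ has the law of $X^*+Z^2$. By \eqref{eq-root}, $\E(Ue^U)=-\E(U)$. Hence
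\[
-2\E(U)=\E\log X_{\Lambda_n}-\E\log X^*=\E\log(1+Z^2/X^*)=2\ell(a).
\]
Now \eqref{eq-product} gives $\E(u_1^{(n)})=-L_n$. The lower bound in \eqref{eq-general} follows from \eqref{eq-sym} and Jensen's inequality.

\emph{The upper bound.} The function $s\mapsto\log\E(\psi_1^s)$ is convex and vanishes at $0$ and $1$. If it is at most $-cL_n$ at one point of $(0,1)$, it is therefore at most $-c\sigma L_n$ on all of $(0,1)$. We take the point $\frac16$. Put
\[
\Pi=\prod_{k=1}^n(1+t_k),\qquad S=\sum_{k=1}^n\frac1{8(A_k+3)}.
\]
By \eqref{eq-product} and H\"older's inequality,
\begin{equation}\label{eq-holder}
\E(\psi_1^{1/6})^3\le\E(e^{U/2})\;\E(\Pi^{1/2}e^S)\;\E(e^{-S}).
\end{equation}

For the first factor, substitute $z=2\sqrt a\sinh(u/2)$ in \eqref{eq-root}. This gives
\[
\E(e^{U/2})=\E\bigl((1+Z^2/(4a))^{-1/2}\bigr).
\]
For universal constants $c_1,C_1>0$, the right side is at most $1-c_1/a$ when $a\ge1$, and at most $\min(1-c_1,C_1a^{1/4})$ when $a\le1$. By \eqref{eq-kappa}, it is at most $e^{-c_2\ell(a)}$ with $c_2>0$ universal.

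For the second factor, the Cauchy--Schwarz inequality gives, for fixed $A$,
\[
\E\Bigl(\frac{Z^2}{A+Z^2}\Bigr)\ge\frac{\E(Z^2)^2}{\E(Z^2(A+Z^2))}=\frac1{A+3}.
\]
Since $\frac12(\sqrt{1+t}+\sqrt{1-t})\le1-t^2/8$, we get $\E(\sqrt{1+t_k}\mid\F_k)\le e^{-1/(8(A_k+3))}$. Conditioning successively on $\F_1,\dots,\F_n$ shows that $\E(\Pi^{1/2}e^S)\le1$.

For the third factor, let $D_k=\Lambda_k\setminus\Lambda_{k-1}$ and $m_k=1+a_{k-1}$. By \eqref{eq-cascade2}, $A_k=2(1-t_k)(X_{D_k}+K_k)$. As $K_k\le a_{k-1}$, it follows that $A_k+3\le4(X_{D_k}+m_k)$. Bounding $x\mapsto1/x$ below by its tangent at $4m_k$, we obtain
\[
S\ge\frac1{512}\sum_{k=1}^n\Bigl(\frac7{m_k}-\frac{X_{D_k}}{m_k^2}\Bigr).
\]
The blocks $D_k$ are disjoint, and $D_k$ has order $k-1$. Proposition~\ref{prop-cascade}(3) and \eqref{eq-kappa} give
\[
\E(e^{-S})\le\exp\Bigl(-\frac5{512}\sum_{k=1}^n\frac1{m_k}\Bigr)\le\exp\Bigl(-\frac5{512}\sum_{k=1}^n\kappa_k\Bigr).
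\]
Inserting the three bounds in \eqref{eq-holder} completes the proof of \eqref{eq-general}.

\emph{Pinning at $j$.} Now let $\psi=e^{u^{[j]}}$, and let $D$ be the block of order $m-1$ containing $i$, so that $j\notin D$. The variable $\chi=X_D\psi_D/a_{m-1}$ is a deterministic convex combination of values of $\psi$, so $\E(\chi)=1$. The ratio $\psi_i/\chi=(a_{m-1}/X_D)(\psi_i/\psi_D)$ is a function of $X_D$ and $(Z_B)_{B\subset D}$. By Proposition~\ref{prop-cascade}(1) and (2), it has the law of $e^{u_1^{(m-1)}}$. H\"older's inequality gives
\[
\E(\psi_i^{1/3})\le\E(\chi)^{1/3}\,\E\bigl(e^{u_1^{(m-1)}/2}\bigr)^{2/3}\le e^{-cL_{m-1}/3}.
\]
We conclude by convexity as before, after decreasing $c$.
\end{proof}

\subsection{Sharp estimate at $d=2$}

From now on we take the standard weights with $d=2$. In \eqref{eq-T} we have $(1+t)^{-1}=(1-t)(1+Z^2/A)$. Hence, for all $A\in I$,
\begin{equation}\label{eq-dom}
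\max\bigl(1+t,\ (1+t)^{-1},\ A'/A\bigr)\le2+2Z^2/\Wb .
\end{equation}

We use Nussbaum's form of the Krein--Rutman theorem \cite{N}. It states that if a positive bounded operator on a Banach lattice has essential spectral radius smaller than its spectral radius, then the spectral radius is an eigenvalue with a nonzero nonnegative eigenvector.

\begin{proposition}\label{prop-operator}
Let $s\in\R$ and $T=T_s$. There is a unique $\lambda>0$ for which $Th=\lambda h$ has a positive continuous solution of at most polynomial growth. There are $r,C>0$ such that $T^n1(A)\le C\lambda^nA^r$ for all $n\ge0$ and $A\in I$. For every compact $J\subset I$ there is $c_J>0$ such that $T^n1\ge c_J\lambda^n$ on $J$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Let $v_r(A)=A^r$ for $r>0$. By \eqref{eq-dom} and dominated convergence, $Tv_r$ is continuous and
\begin{equation}\label{eq-drift}
\lim_{A\to\infty}Tv_r(A)/v_r(A)=2^{-r}.
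\end{equation}
Also $c_0:=\inf_IT1>0$, again by \eqref{eq-dom}.

\emph{Existence.} Fix $r>0$ with $2^{-r}<c_0/2$. Consider the Banach lattice of continuous functions $f$ on $I$ with finite norm $\sup|f|/v_r$. On it $T$ is positive and bounded. Its spectral radius $\lambda$ is at least $c_0$, because $T^n1\ge c_0^n$. By \eqref{eq-drift}, there is a continuous, compactly supported $\zeta:I\to[0,1]$ such that $(1-\zeta)T$ has norm at most $c_0/2$.

We claim that $\zeta T$ is compact. By \eqref{eq-tlaw}, $Tf(A)=\int k(A,A')f(A')\,dA'$, where $k$ is positive and continuous on $\{A'>(A+3\Wb)/4\}$ and zero elsewhere. Since $Tv_r$ is continuous, Scheff\'e's lemma shows that $A\mapsto k(A,\cdot)v_r$ is continuous into $L^1$. The image of the unit ball under $T$ is therefore equicontinuous on compact sets, and the claim follows from the Arzel\`a--Ascoli theorem.

The essential spectral radius of $T$ is thus at most $c_0/2<\lambda$. So $Th=\lambda h$ for some nonzero $h\ge0$ in our space. If $h(A)=0$, then $h$ vanishes on $[(A+3\Wb)/4,\infty)$. Iterating this, it would vanish on all of $I$. Hence $h>0$.

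\emph{Bounds and uniqueness.} Let $(\lambda,h)$ be any pair as in the statement. Choose $r$ so large that $h/v_r$ is bounded and $2^{-r}<\lambda$, and fix $\vartheta\in(2^{-r},\lambda)$. Let $q\in\{r,r+1\}$. By \eqref{eq-drift} and the positivity of $h$, we have $Tv_q\le\vartheta v_q+Ch$. Iteration gives
\[
T^nv_q\le\vartheta^nv_q+\frac{C\lambda^n}{\lambda-\vartheta}\,h\le C'\lambda^nv_q .
\]
With $q=r$ this is the upper bound, since $1\le\Wb^{-r}v_r$. For every $\varepsilon>0$ there is $C_\varepsilon$ with $h\le\varepsilon v_{r+1}+C_\varepsilon$. Therefore
\[
\lambda^nh=T^nh\le\varepsilon C'\lambda^nv_{r+1}+C_\varepsilon T^n1 .
\]
Choosing $\varepsilon$ so that $\varepsilon C'v_{r+1}\le h/2$ on $J$ gives the lower bound. In particular $\lambda=\lim_n(T^n1(A))^{1/n}$ for every $A\in I$, so $\lambda$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-critical}, parts (1) and (2)]
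Let $\psi=e^{u^{(n)}}$. We have $A_B=X_B+\Wb$, and we use this as the definition of $A_B$ when $B$ is a singleton. Then \eqref{eq-cascade2} reads
\[
A_{B^\pm}=\frac{A_B}{2(1\pm t_B)}+\frac34\Wb .
\]
Let $D$ be a block of order $k$ and $i\in D$. Proposition~\ref{prop-cascade}(1) and the symmetry of $Z$ give
\begin{equation}\label{eq-transfer}
\E\bigl((\psi_i/\psi_D)^s\mid\F_D\bigr)=T_s^k1(A_D).
\end{equation}
In particular,
\[
\E\bigl(e^{su_i^{(n)}}\bigr)=\E\bigl(e^{sU}\,T_s^n1(\tfrac12\Wb e^{-U}+\Wb)\bigr),
\]
where $U$ has the density \eqref{eq-root} with $a=\Wb/2$. This law does not depend on $n$ and has all exponential moments. The first estimate in (1) now follows from Proposition~\ref{prop-operator}. Part (2) follows from that estimate, \eqref{eq-sym} and \eqref{eq-general}.

For the second estimate in (1), we may assume $m=d_\X(i,j)\ge1$. Let $B$ be the block of order $m$ containing $i$ and $j$; by symmetry we may take $i\in B^+$ and $j\in B^-$. By \eqref{eq-reroot}, $\E(e^{su_i^{[j]}})=\E(\psi_i^s\psi_j^{1-s})$. Applying \eqref{eq-transfer} in $B^+$ and then in $B^-$, we find
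\[
\E\bigl(e^{su_i^{[j]}}\bigr)=\E\Bigl(\psi_B\,(1+t_B)^s(1-t_B)^{1-s}\;T_s^{m-1}1(A_{B^+})\;T_{1-s}^{m-1}1(A_{B^-})\Bigr).
\]
Apart from $\psi_B$, the integrand is a function of $(A_B,Z_B)$. By Proposition~\ref{prop-cascade}, the law of this pair weighted by $\psi_B$ depends only on $\Wb$ and has all moments finite. Proposition~\ref{prop-operator} and \eqref{eq-dom} then bound the expectation above by a constant times $(\lambda(s)\lambda(1-s))^m=\lambda(s)^{2m}$. Restricting the pair to a fixed compact set of positive probability gives the matching lower bound.
\end{proof}

\subsection{Weak and strong reinforcement}

Both expansions use the same device. Let $T$ be a positive multiple of some $T_s$, and let $\lambda$ be the same multiple of $\lambda(s)$. Fix $A_*\in I$, and define probability measures on $I$ by $\nu_n(f)=T^nf(A_*)/T^n1(A_*)$. Then $T^n1(A_*)=\prod_{k<n}\nu_k(T1)$, so
\begin{equation}\label{eq-nu}
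\nu_{n+1}(f)=\frac{\nu_n(Tf)}{\nu_n(T1)},\qquad\inf_n\nu_n(T1)\le\lambda\le\sup_n\nu_n(T1).
\end{equation}
We show that, for the right choice of $A_*$, the measures $\nu_n$ stay concentrated near $A_*$.

\begin{proof}[Proof of Theorem \ref{thm-critical}, part (3)]
Let $T=T_s$, $\Wb\ge1$ and $A_*=\frac32\Wb$. Constants depend only on $s$. We have $|t|\le|Z|/\sqrt A$ and $|t^2-Z^2/A|\le Z^4/A^2$. Expand $(1+t)^s$ to third order and bound the remainder using \eqref{eq-dom}. The odd terms have mean zero, so
\begin{equation}\label{eq-T1}
T1(A)=1-\frac{s(1-s)}{2A}+O(A^{-2}).
\end{equation}
Let $f(A)=|A-A_*|$ and $e_n=\nu_n(f)$. From
\[
A'-A_*=\frac{A-A_*}2-\frac{At}{2(1+t)}
\]
and \eqref{eq-dom}, we get $Tf\le\frac12f\,T1+C\sqrt A$. Also $\sqrt A\le\sqrt{A_*}+f/(2\sqrt{A_*})$. For large $\Wb$, \eqref{eq-nu} and \eqref{eq-T1} then give $e_{n+1}\le\frac34e_n+C'\Wb^{1/2}$. Since $e_0=0$, we have $e_n\le4C'\Wb^{1/2}$ for all $n$. Consequently
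\[
|\nu_n(A^{-1})-A_*^{-1}|\le\frac{e_n}{\Wb A_*}=O(\Wb^{-3/2})
\]
uniformly in $n$. The claim follows from \eqref{eq-nu} and \eqref{eq-T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-critical}, part (4)]
Let $q=1-s>\frac12$, $T=2^{1-q}T_q$ and $A_*=\Wb$. By part (2), $\lambda=2^s\lambda(s)$. In terms of $p=(1+t)/2$,
\[
Tf(A)=2\,\E\bigl(p^qf(A')\bigr),\qquad A'-\Wb=\frac{(A-\Wb)+\Wb(1-p)}{4p}.
\]
Since $\E(p)=\frac12$, formula \eqref{eq-tlaw} gives $T1(A)=1+\sqrt A\,g(A)$, where
\[
g(A)=\frac1{2\sqrt{2\pi}}\int_0^1\frac{p^q-p}{(p(1-p))^{3/2}}\exp\Bigl(-\frac{A(2p-1)^2}{8p(1-p)}\Bigr)dp .
\]
As $q>\frac12$, the integral converges absolutely at $A=0$. So $g$ is bounded and continuous on $[0,\infty)$, and it does not depend on $\Wb$. The identity
\[
\int_0^1(p^{q-3/2}-p^{-1/2})(1-p)^{z-1}dp=\Gamma(z)\Bigl(\frac{\Gamma(q-\frac12)}{\Gamma(q-\frac12+z)}-\frac{\Gamma(\frac12)}{\Gamma(\frac12+z)}\Bigr)
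\]
extends analytically from $\operatorname{Re}z>0$ to $\operatorname{Re}z>-1$. At $z=-\frac12$ it gives
\[
g(0)=-\frac{\Gamma(q-\frac12)}{\sqrt2\,\Gamma(q-1)}=\frac{s\,\Gamma(\frac12-s)}{\sqrt2\,\Gamma(1-s)}.
\]

Let $f(A)=(A-\Wb)^{1/2}$, $e_n=\nu_n(f)$ and $\tau=\min(q-\frac12,\frac12)$. By \eqref{eq-gamma}, $\E(p(1-p))=\gamma(A)/4\le\sqrt A$. Jensen's inequality then gives
\[
Tf\le f\,\E(p^{q-1/2})+\Wb^{1/2}\,\E\bigl(p^{q-1/2}(1-p)^{1/2}\bigr)\le2^{-\tau}f+\Wb^{1/2}A^{\tau/2}.
\]
Fix $\varepsilon\in(0,1)$, and suppose that $e_n\le\varepsilon\Wb^{1/2}$. Since $\sqrt A\le\Wb^{1/2}+f$, we have $\nu_n(\sqrt A)\le2\Wb^{1/2}$. By \eqref{eq-nu},
\[
e_{n+1}\le\frac{2^{-\tau}\varepsilon+(2\Wb^{1/2})^\tau}{1-2\|g\|_\infty\Wb^{1/2}}\;\Wb^{1/2}\le\varepsilon\Wb^{1/2},
\]
provided $\Wb$ is small in terms of $\varepsilon$ and $s$. As $e_0=0$, the bound holds for all $n$. It follows that
\[
\bigl|\nu_n(T1)-1-g(0)\Wb^{1/2}\bigr|\le\Wb^{1/2}\bigl(\varepsilon\|g\|_\infty+\nu_n(|g-g(0)|)\bigr).
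\]
Because $\nu_n(\sqrt A)\le2\Wb^{1/2}$, the term $\nu_n(|g-g(0)|)$ tends to $0$ with $\Wb$, uniformly in $n$. Since $\varepsilon$ is arbitrary, \eqref{eq-nu} gives $\lambda=1+g(0)\Wb^{1/2}+o(\Wb^{1/2})$.
\end{proof}

\end{document}
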